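\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
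\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pbar}{\overline{\mathcal{P}}}
\newcommand{\OB}{\mathcal{O}\kern-1pt\mathbb{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\proet}{\textup{pro\'et}}
\newcommand{\isomap}{\xrightarrow{\cong}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sol}{\mathcal{S}\kern-1pt\textit{ol}}
\DeclareMathOperator{\Rec}{\mathcal{R}\kern-1pt\textit{ec}}
\DeclareMathOperator{\shHom}{\mathcal{H}\kern-.5pt\textit{om}}
\DeclareMathOperator{\shExt}{\mathcal{E}\kern-1pt\textit{xt}}

\begin{document}

\title[Reconstruction by truncation]{Reconstruction of filtered coherent
$\mathcal D$-modules from their $p$-adic solutions by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

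\begin{abstract}
  We give a short proof of Wiersig's theorem that the solution functor on a
  smooth rigid-analytic variety embeds the bounded derived category of
  filtered coherent $\mathcal D$-modules into the derived category of
  $\mathbb B_{\mathrm{pdR}}^{+}$-modules. Truncating Rees modules reduces the
  theorem to the trivial connection, which is handled by the Poincar\'e lemma
  and Scholze's computation of the cohomology of the period structure sheaf.
  The description of the endomorphisms of that sheaf, which is the core of
  the original proof, becomes a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reconstruction from solutions}

A Riemann--Hilbert correspondence recovers a system of linear differential
equations from its solutions. Over the complex numbers, Kashiwara~\cite{Kas}
and Mebkhout~\cite{Meb} did this for regular holonomic $\cD$-modules.
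Prosmans--Schneiders~\cite{PS} did it for perfect complexes over the sheaf
$\cD^{\infty}$ of infinite-order operators. Their method is to identify
$\cD^{\infty}$ with the derived continuous endomorphisms of the sheaf of
holomorphic functions. This settles the case of the free module, and
perfectness gives the rest.

Let $X$ be a smooth rigid-analytic variety over a complete discretely valued
field $k$ of mixed characteristic $(0,p)$ whose residue field is perfect.
Scholze~\cite[Theorem~7.6]{Sch} embedded filtered vector bundles with
integrable connection on $X$ into $\bB_{\dR}^{+}$-local systems on the
pro-\'etale site. Wiersig carried the method of Prosmans--Schneiders over to
$X$, first for completed differential operators~\cite{Wie25} and then for
finite-order operators~\cite{Wie26}.

\subsection{Main result}

We give a simpler proof of the main theorem of~\cite{Wie26}. Write
$\nu\colon X_{\proet}\to X$ for the projection, $\cD$ for the sheaf of
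finite-order differential operators, filtered by order, and
$D^{b}_{F,\coh}(\cD)$ for the bounded filtered derived category of complexes
whose Rees modules have coherent cohomology. The period sheaves
$\bB_{\pdR}^{+}=\bB_{\dR}^{+}[\log t]$ and $\OB_{\pdR}$ are recalled in
\S\ref{subsec:periods}.

\begin{thm}[{\cite[Theorem~1.1]{Wie26}}; Corollary~\ref{cor:ff}]
\label{thm:main}
  The triangulated functor
  \begin{equation*}
    \Sol\colon D^{b}_{F,\coh}(\cD)^{\op}\to D(\bB_{\pdR}^{+}),
    \qquad
    \cN\mapsto
    F_0R\shHom^{F}_{\nu^{-1}\cD}\left(\nu^{-1}\cN,\OB_{\pdR}\right)
  \end{equation*}
  is fully faithful.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

As in~\cite{Wie26}, the functor $\Sol$ has an adjoint $\Rec$, and one has to
show that $\rho_{\cM}\colon\cM\to\Rec(\Sol(\cM))$ is an isomorphism for every
coherent graded module $\cM$ over the Rees algebra of $\cD$. We reduce this to
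the module $\cO$ instead of the module $\cD$.

For $\cO$, the Poincar\'e lemma turns the assertion into the formula
$R\nu_*\OB_{\pdR}=\cO$. For general $\cM$, consider the \emph{tails}
$\cM_{\geq r}=\bigoplus_{n\geq r}\cM_n$. The quotients $\cM/\cM_{\geq r}$ are
finite extensions of coherent $\cO$-modules, so they are locally built from
$\cO$ in finitely many steps. It remains to see that the tails contribute
nothing in the limit, that is,
\begin{equation}\label{eq:intro}
  \Rec\Bigl(\varinjlim_r\Sol(\cM_{\geq r})\Bigr)=0.
\end{equation}
Locally, $\gr\OB_{\pdR}$ is a polynomial ring on which vector fields act by
differentiation. Each of its sections therefore generates a submodule that
vanishes in large degrees, and a sufficiently high tail has no maps to such a
submodule, even in the derived sense. So the colimit in~\eqref{eq:intro}
vanishes modulo $t$. Since $\OB_{\pdR}$ is complete, \eqref{eq:intro} follows.

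\subsection{Comparison with earlier work}

The only previous proof of Theorem~\ref{thm:main} known to us is that
of~\cite{Wie26}. Its main step is to compute the derived endomorphisms of
$\OB_{\pdR}$. This takes a comparison of derived Homs before and after
completion, Taylor expansions of endomorphisms in logarithmic coordinates, and
\v{C}ech descent for their coefficients \cite[Lemmas~2.1 and~3.4--3.6]{Wie26}.
The truncation argument makes this step unnecessary. We also do not need the
finite global dimension of the Rees algebra, the perfectness of coherent
complexes over it, or the derived category of filtered $\bB_{\pdR}$-modules
and its comparison with $D(\bB_{\pdR}^{+})$ \cite[\S\S4.3, 4.5]{Wie26}.

We keep from~\cite{Wie26} the adjoint $\Rec$, the local form of $\OB_{\pdR}$,
and the formula for $R\nu_*\OB_{\pdR}$, and we prove what we need about each.
The last of these is \cite[Proposition~3.1]{Wie26}, where it is partly modelled
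on Colmez--Gilles--Nizio{\l}~\cite{CGN}. We deduce it from the same result of
Scholze, with Fontaine's operator $d/d\log t$ (see~\cite{Fon} and
\cite[\S5]{Wie26}) in place of an induction on the degree in $\log t$.

Our treatment of $\cO$ is a derived form of Scholze's argument for vector
bundles \cite[\S7]{Sch}. The fact that
$\varinjlim_r\operatorname{Ext}^q(M_{\geq r},-)$ kills torsion modules is
familiar from projective geometry; see Serre~\cite{Ser} and
Artin--Zhang~\cite[\S7]{AZ}. Proving a biduality first for small quotients and
then passing to the limit is the pattern of Matlis duality~\cite{Mat}. Our
contribution is the observation that these devices apply to $\OB_{\pdR}$.
Stack-theoretic approaches to related Riemann--Hilbert functors are developed
in \cite[\S6.7]{ALRS} and \cite[\S7]{Hau}; we do not use them.

\subsection{Ground fields and conventions}

We fix $k$ and $X$ as above. Let $C$ be a completed algebraic closure of $k$,
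and let $\chi$ be the cyclotomic character. Sheaves on $X$ may be taken on the
analytic site or on the \'etale site; the proof is the same. Filtrations are
increasing and modules are left modules. The word \emph{degree} refers to a
grading or to a polynomial, never to cohomological degree.

\section{Background}

\subsection{Filtrations}

Let $\cR:=\bigoplus_{n\geq0}\cD_{\leq n}\hbar^n$ be the Rees algebra of $\cD$,
and let $D(\cR)$ be the derived category of \emph{graded} $\cR$-modules. All
morphisms of graded modules, including local sections of $\shHom$, preserve
degrees. The Rees construction $\cN\mapsto\bigoplus_nF_n\cN\hbar^n$ identifies
the filtered derived category $D_F(\cD)$ with $D(\cR)$, and $F_0R\shHom^{F}$
with $R\shHom$; see \cite[\S3.1]{Schn} and~\cite{SS}. By definition,
$D^{b}_{F,\coh}(\cD)$ corresponds to the bounded complexes with coherent
cohomology. From now on we work with graded modules only.

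Since $\cR$ lives in degrees $\geq0$, the tail
$\cM_{\geq r}:=\bigoplus_{n\geq r}\cM_n$ of a graded module $\cM$ is a
submodule. For $m\in\bZ$, we write
\begin{equation*}
  \cL^{m}:=\hbar^m\cO[\hbar]
\end{equation*}
for the Rees module of the trivial connection whose filtration jumps at $m$.

\subsection{Finite-order differential operators}

Call an affinoid $U=\Sp A$ in the site of $X$ \emph{toric} if it is given with
a map to $\Sp k\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle$ that is a composite
of rational embeddings and finite \'etale maps. Toric affinoids form a basis
\cite[Lemma~5.2]{Sch}. On such a $U$, the sections
$x_i:=\hbar\,\partial/\partial z_i$ of $\cR_1$ commute with each other, and
\begin{equation}\label{eq:pbw}
  \cR|_U=\bigoplus_{\alpha\in\bN^d}\cO[\hbar]\,x^{\alpha}.
\end{equation}

\begin{lem}\label{lem:resolutions}
  Let $\cM$ be a coherent graded $\cR$-module. Then $X$ is covered by toric
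  affinoids on which $\cM_r=0$ for $r\ll0$ and, for every $r\in\bZ$,
  \begin{itemize}
    \item[(i)] $\cM_r$ has a finite resolution by direct summands of finite
    free $\cO$-modules;
    \item[(ii)] $\cM_{\geq r}$ has a resolution, possibly of infinite length,
    by finite free graded $\cR$-modules whose generators have degree $\geq r$.
  \end{itemize}
\end{lem}

\begin{proof}
  Let $U=\Sp A$ be a toric affinoid on which $\cM$ has a finite graded
  presentation, and put $S:=\cR(U)$. Then $\cM|_U=\cR\otimes_SM$ for a finitely
  generated graded $S$-module $M$. By~\eqref{eq:pbw}, the functor
  $\cR\otimes_S-$ equals $\cO\otimes_A-$, which is exact. Each $M_r$ is a
  finite $A$-module, zero for $r\ll0$, and $A$ is regular of finite dimension.
  This gives~(i). The ring $S$ is an iterated Ore extension of $A[\hbar]$, so
  it is noetherian by Hilbert's basis theorem \cite[Theorem~1.2.9]{MR}. Hence
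  $M_{\geq r}$ is a quotient of a finite free module with generators of degree
  $\geq r$. The kernel is again finitely generated and lives in degrees
  $\geq r$. Repeating this gives~(ii).
\end{proof}

\subsection{Period sheaves}\label{subsec:periods}

We use the site $X_{\proet}$ and the sheaves $\bB_{\dR}^{+}$, $\bB_{\dR}$ and
$\OB_{\dR}^{+}$ of~\cite{Sch}, with its corrigendum. Over $X_C$ we have
Fontaine's element $t$, and we adjoin a variable $\ell=\log t$ on which the
Galois group of $k$ acts by $\sigma(\ell)=\ell+\log\chi(\sigma)$. By descent
we obtain sheaves
\begin{equation*}
  \bB:=\bB_{\pdR}^{+}=\bB_{\dR}^{+}[\ell],\qquad
  \bB_{\pdR}=\bB_{\dR}[\ell],\qquad
  \bB_m:=F_m\bB_{\pdR}=t^{-m}\bB
\end{equation*}
on $X_{\proet}$. Each $\bB_m$ is an invertible $\bB$-module.

As in \cite[Definition~2.2.10]{DLLZ}, $\OB_{\dR}$ is the completion of
$\OB_{\dR}^{+}[1/t]$ for its Hodge filtration. As in~\cite{Wie26},
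$\OB_{\pdR}$ is obtained by completing the filtered tensor product
$\bB_{\pdR}\otimes_{\bB_{\dR}}\OB_{\dR}$ on sections and then sheafifying. Its
connection is $\bB_{\pdR}$-linear, integrable, and raises the filtration by at
most one. Thus
\begin{equation*}
  \cP:=\bigoplus_n\cP_n\hbar^n,\qquad \cP_n:=F_n\OB_{\pdR},
\end{equation*}
is a graded module over $\nu^{-1}\cR\otimes_{\bQ}\bB$, with $\bB$ in degree
zero. We call graded modules over this ring \emph{bimodules}. Put
$\Pbar:=\cP/\hbar\cP$, so that $\Pbar_n=\cP_n/\cP_{n-1}$.

Let $U=\Sp A$ be toric, and let $\widetilde U\to U_C$ be the cover obtained by
adjoining all $p$-power roots of the $z_i$. The affinoid perfectoid objects
$V$ over $\widetilde U$ form a basis of $X_{\proet}/\widetilde U$. We take the
following facts from~\cite{Sch}.
\begin{itemize}
  \item[(S1)] Over $\widetilde U$ we have
  $\OB_{\dR}^{+}=\bB_{\dR}^{+}[[u_1,\dots,u_d]]$, where
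  $u_i=z_i-[z_i^{\flat}]$. The filtration is the $(t,u_1,\dots,u_d)$-adic one,
  and $\partial/\partial z_i$ acts as $\partial/\partial u_i$
  (Proposition~6.10; see also Corollary~6.15).
  \item[(S2)] The element $t$ is a non-zero-divisor in $\bB_{\dR}^{+}(V)$, and
  $H^q(V,\bB_{\dR}^{+})=0$ for $q>0$ (Lemma~6.3 and Theorem~6.5).
  \item[(S3)] Pro-\'etale cohomology on $U$ and on $V$ commutes with filtered
  colimits, since these objects are coherent (Proposition~3.12).
  \item[(S4)] The group $H^q(U_{\proet},\gr_n\OB_{\dR})$ is $A$ for
  $(n,q)=(0,0)$, is the free module $A\log\chi$ for $(n,q)=(0,1)$, and
  vanishes otherwise (Proposition~6.16(ii)).
\end{itemize}

\begin{lem}\label{lem:local}
  We have $\cP_n\cong R\varprojlim_r\cP_n/\cP_{n-r}$. Over $\widetilde U$,
  multiplication by $t$ maps $\cP_n$ isomorphically onto $\cP_{n-1}$, and
  \begin{equation*}
    \Pbar_n=(\gr_n\OB_{\dR})[\ell]=t^{-n}(\bB/t)[T_1,\dots,T_d],
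    \qquad T_i:=u_i/t,
  \end{equation*}
  with $x_i\colon\Pbar_n\to\Pbar_{n+1}$ given by
  $t^{-1}\partial/\partial T_i$.
\end{lem}

\begin{proof}
  All assertions can be checked over $\widetilde U$. By~(S1),
  $F_n\OB_{\dR}(V)$ is the $t$-adic completion of
  $t^{-n}\bB_{\dR}^{+}(V)[T]$. So $\cP_n=t^{-n}\cP_0$, and $\cP_0$ is the
  sheafification of
  \begin{equation*}
    V\mapsto\varprojlim_r\,\bigl(\bB_{\dR}^{+}(V)/t^r\bigr)[\ell,T].
  \end{equation*}
  By~(S2) and~(S3), the $r$th term is $R\Gamma(V,\cQ_r)$ for the sheaf
  $\cQ_r:=(\bB/t^r)[T]$. The displayed presheaf is therefore already the sheaf
  $\varprojlim\cQ_r$, and on sections we see that $\cP_0/t^r=\cQ_r$. A tower
  of sheaves which, on a basis, has surjective transition maps and no higher
  cohomology has no higher limits \cite[Lemma~3.18]{Sch}. Hence
  $\cP_0\cong R\varprojlim\cQ_r$. The formula for $x_i$ comes from~(S1).
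\end{proof}

\subsection{The solution functor}

Fix an injective resolution $\cP\to\cJ$ by bimodules. Because $\otimes_{\bQ}$
is exact, the terms of $\cJ$ are injective graded $\nu^{-1}\cR$-modules, and
the terms of each $\cJ_n$ are injective $\bB$-modules. The functor of
Theorem~\ref{thm:main} is thus given on complexes by
\begin{equation*}
  \Sol(\cN)=\shHom_{\nu^{-1}\cR}(\nu^{-1}\cN,\cJ).
\end{equation*}

\section{Key computations}

\subsection{Cohomology of the period structure sheaf}

\begin{prop}\label{prop:cohomology}
  We have $R\nu_*\cP_n=0$ for $n<0$, and the canonical map
  $\cO\to R\nu_*\cP_n$ is an isomorphism for $n\geq0$.
\end{prop}

\begin{proof}
  We take pro-\'etale cohomology on a toric affinoid $U=\Sp A$. The operator
  $\delta=d/d\ell$ commutes with translations of $\ell$, so it descends to $U$
  and gives an exact sequence
  \begin{equation*}
    0\to\gr_n\OB_{\dR}\to\Pbar_n\xrightarrow{\ \delta\ }\Pbar_n\to0 .
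  \end{equation*}
  Since $\Pbar_n=\varinjlim_j\ker\delta^j$, every class in $H^q(\Pbar_n)$ is
  killed by a power of $\delta$, by~(S3). For $n=0$, a section $a\in A$ lifts
  to $a\ell$ over $U_C$, so the connecting map sends it to $a\log\chi$.
  By~(S4), the connecting map therefore restricts to a bijection
  \begin{equation}\label{eq:connecting}
    A\isomap H^1(\gr_0\OB_{\dR}).
  \end{equation}

  The kernel of $\delta$ on $H^q(\Pbar_n)$ is the image of
  $H^q(\gr_n\OB_{\dR})$. If $(n,q)\neq(0,0)$, this image is zero by~(S4)
  and~\eqref{eq:connecting}. Then $\delta$ is injective and locally nilpotent,
  so $H^q(\Pbar_n)=0$. On $H^0(\Pbar_0)$ we have $\ker\delta=A$, and
  $A\cap\im\delta=0$ by~\eqref{eq:connecting}. Hence $\ker\delta^j=A$ for all
  $j\geq1$, and $H^0(\Pbar_0)=A$.

  For $n<0$ it follows that each $\cP_n/\cP_{n-r}$ has no cohomology, and
  by Lemma~\ref{lem:local} neither does $\cP_n$. For $n\geq0$, the maps
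  $\cP_n\leftarrow\cP_0\to\Pbar_0$ then induce isomorphisms on cohomology.
\end{proof}

\subsection{Computations modulo \texorpdfstring{$t$}{t}}

\begin{defn}
  A complex $\cG\in D(\bB)$ is \emph{negligible} if, locally on $X_{\proet}$,
  multiplication by $t$ is a quasi-isomorphism $\cG\to\cG$.
\end{defn}

\begin{lem}\label{lem:negligible}
  If $\cG$ is negligible, then $R\shHom_{\bB}(\cG,\cP_n)=0$ for all $n$.
\end{lem}

\begin{proof}
  Locally, $t^r$ acts on $R\shHom_{\bB}(\cG,\cP_n/\cP_{n-r})$ both invertibly
  and as zero, so this complex vanishes. Take the derived limit over $r$ and
  apply Lemma~\ref{lem:local}.
\end{proof}

We need two negligible complexes. The first comes from the Poincar\'e lemma.
Sections of $\bB_m$ are horizontal, so multiplication is a map of bimodules
\begin{equation}\label{eq:pairing}
  \nu^{-1}\cL^{m}\otimes_{\bQ}\bB_m\to\cP,
  \qquad f\hbar^n\otimes b\mapsto fb\hbar^n .
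\end{equation}
It induces a map $\alpha\colon\bB_m\to\Sol(\cL^{m})$.

\begin{lem}\label{lem:poincare}
  The cone of $\alpha$ is negligible.
\end{lem}

\begin{proof}
  Let $U$ be toric. By~\eqref{eq:pbw}, the Koszul complex for right
  multiplication by $x_1,\dots,x_d$ on $\hbar^m\cR$ is a free resolution of
  $\cL^{m}$ on $U$. Up to a shift, the cone of $\alpha$ is therefore the
  augmented de Rham complex
  \begin{equation*}
    0\to\bB_m\to\cP_m\to\cP_{m+1}^{\oplus d}\to
    \cP_{m+2}^{\oplus\binom d2}\to\dots\to\cP_{m+d}\to0 .
  \end{equation*}
  Over $\widetilde U$, its terms have no $t$-torsion. By
  Lemma~\ref{lem:local}, its reduction modulo $t$ is isomorphic to the
  augmented de Rham complex of the polynomial ring $(\bB/t)[T]$ over $\bB/t$.
  This is exact, because $\bB/t$ is a $\bQ$-algebra.
\end{proof}

The second negligible complex is the one on which the proof turns.

\begin{prop}\label{prop:tails}
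  For every coherent graded $\cR$-module $\cM$, the complex
  $\varinjlim_r\Sol(\cM_{\geq r})$ is negligible.
\end{prop}

\begin{proof}
  We work over $\widetilde U$, with $U$ as in Lemma~\ref{lem:resolutions}. For
  a graded $\nu^{-1}\cR$-module $\cF$, put
  \begin{equation*}
    \cE^q(\cF):=\varinjlim_r
    \shExt^q_{\nu^{-1}\cR}\left(\nu^{-1}\cM_{\geq r},\cF\right).
  \end{equation*}
  The cohomology sheaves of the complex in question are the $\cE^q(\cP)$. In
  view of the exact sequence $0\to\cP\xrightarrow{t}\cP\to\Pbar\to0$, we have
  to show that $\cE^q(\Pbar)=0$ for all $q$.

  By Lemma~\ref{lem:resolutions}(ii), the $r$th Ext sheaf is computed by a
  complex whose terms are finite direct sums of sheaves $\cF_m$ with
  $m\geq r$. Hence $\cE^q$ commutes with filtered colimits, and
  $\cE^q(\cF)=0$ whenever $\cF$ vanishes in all large degrees.

  Let $\Pbar^{(s)}\subseteq\Pbar$ consist, in degree $n$, of the sections
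  killed by $\nu^{-1}\cR_j$ for all $j\geq s-n$. These graded submodules
  increase with $s$, and $\Pbar^{(s)}$ vanishes in degrees $\geq s$. On $\Pbar$,
  the element $\hbar$ acts as zero and $x_i$ acts as
  $t^{-1}\partial/\partial T_i$. So by~\eqref{eq:pbw}, a polynomial of degree
  $e$ in $T$ is killed by $\nu^{-1}\cR_j$ for all $j>e$. Thus
  $\Pbar=\varinjlim_s\Pbar^{(s)}$, and
  $\cE^q(\Pbar)=\varinjlim_s\cE^q(\Pbar^{(s)})=0$.
\end{proof}

\section{The reconstruction theorem}

\subsection{An adjunction}

For a complex $\cG$ of $\bB$-modules, define a complex $\Rec(\cG)$ of graded
$\cR$-modules by
\begin{equation*}
  \Rec(\cG)_n:=\nu_*\shHom_{\bB}(\cG,\cJ_n)
  \cong R\nu_*R\shHom_{\bB}(\cG,\cP_n).
\end{equation*}
This gives a triangulated functor $\Rec\colon D(\bB)^{\op}\to D(\cR)$. It
kills negligible complexes, by Lemma~\ref{lem:negligible}.

Tensor--Hom adjunction gives isomorphisms of Hom complexes
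\begin{equation*}
  \Hom^{\bullet}_{\cR}(\cN,\Rec(\cG))
  \cong
  \Hom^{\bullet}_{\nu^{-1}\cR\otimes_{\bQ}\bB}
  (\nu^{-1}\cN\otimes_{\bQ}\cG,\cJ)
  \cong
  \Hom^{\bullet}_{\bB}(\cG,\Sol(\cN)).
\end{equation*}
The middle complex is acyclic as soon as $\cN$ or $\cG$ is. Hence $\Rec(\cG)$
and $\Sol(\cN)$ are $K$-injective, and we obtain natural bijections
\begin{equation}\label{eq:adjunction}
  \Hom_{D(\cR)}(\cN,\Rec(\cG))\cong\Hom_{D(\bB)}(\cG,\Sol(\cN)).
\end{equation}
Put $\Phi:=\Rec\circ\Sol$, and let $\rho_{\cN}\colon\cN\to\Phi(\cN)$
correspond to the identity of $\Sol(\cN)$. Call $\cN$ \emph{reflexive} if
$\rho_{\cN}$ is an isomorphism in $D(\cR)$. This condition is local on $X$,
and it is stable under shifts, cones and direct summands.

\subsection{The trivial connection}

\begin{lem}\label{lem:trivial}
  The module $\cL^{m}$ is reflexive for every $m\in\bZ$.
\end{lem}

\begin{proof}
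  Consider the composite
  \begin{equation*}
    \cL^{m}\xrightarrow{\ \rho\ }\Rec(\Sol(\cL^{m}))
    \xrightarrow{\Rec(\alpha)}\Rec(\bB_m).
  \end{equation*}
  The second map is an isomorphism by Lemma~\ref{lem:poincare}. The composite
  corresponds to $\alpha$ under~\eqref{eq:adjunction}, so it is induced by the
  multiplication map~\eqref{eq:pairing}. Its target in degree $n$ is
  $R\nu_*R\shHom_{\bB}(\bB_m,\cP_n)=R\nu_*\cP_{n-m}$. In that degree, the
  composite is thus the canonical map $\cO\to R\nu_*\cP_{n-m}$ if $n\geq m$,
  and the map $0\to R\nu_*\cP_{n-m}$ if $n<m$. Both are isomorphisms by
  Proposition~\ref{prop:cohomology}.
\end{proof}

\subsection{Reconstruction and full faithfulness}

\begin{thm}\label{thm:reconstruction}
  Every object of $D^{b}_{F,\coh}(\cD)$ is reflexive.
\end{thm}

\begin{proof}
  A bounded complex is a finite extension of shifts of its cohomology sheaves,
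  so it suffices to treat a coherent graded $\cR$-module $\cM$. We may assume
  that $X$ is one of the affinoids of Lemma~\ref{lem:resolutions}.

  Place an $\cO$-module in degree $r$ and let $\cR_{\geq1}$ act by zero. This
  defines an exact functor to graded $\cR$-modules. It sends $\cO$ to
  $\cL^{r}/\cL^{r+1}$, which is reflexive by Lemma~\ref{lem:trivial}. It sends
  $\cM_r$ to $\cM_{\geq r}/\cM_{\geq r+1}$, which is therefore reflexive by
  Lemma~\ref{lem:resolutions}(i). Since $\cM$ vanishes in sufficiently negative
  degrees, every quotient $\cM/\cM_{\geq r}$ is reflexive as well.

  Fix $n\in\bZ$. For $r>n$, the cone of
  $\Phi(\cM_{\geq r+1})_n\to\Phi(\cM_{\geq r})_n$ is
  \begin{equation*}
    \Phi(\cM_{\geq r}/\cM_{\geq r+1})_n
    \cong(\cM_{\geq r}/\cM_{\geq r+1})_n=0 .
  \end{equation*}
  The tower $\bigl(\Phi(\cM_{\geq r})_n\bigr)_{r>n}$ thus consists of
  isomorphisms, and
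  \begin{equation*}
    \Phi(\cM_{\geq n+1})_n
    \cong R\varprojlim_r\Rec(\Sol(\cM_{\geq r}))_n
    \cong\Rec\Bigl(\varinjlim_r\Sol(\cM_{\geq r})\Bigr)_n
    =0 .
  \end{equation*}
  The second isomorphism holds because $R\nu_*R\shHom_{\bB}(-,\cP_n)$ turns
  direct sums into products, and hence sequential colimits of complexes into
  derived limits. The vanishing follows from Proposition~\ref{prop:tails}.

  Now apply $\rho$ to the exact sequence
  \begin{equation*}
    0\to\cM_{\geq n+1}\to\cM\to\cM/\cM_{\geq n+1}\to0
  \end{equation*}
  and take degree $n$. On the left term, $\rho$ is a map between zero objects.
  On the right term it is an isomorphism. So $\rho_{\cM}$ is an isomorphism in
  degree $n$, and $n$ was arbitrary.
\end{proof}

\begin{cor}\label{cor:ff}
  The functor $\Sol\colon D^{b}_{F,\coh}(\cD)^{\op}\to D(\bB_{\pdR}^{+})$ is
  fully faithful.
\end{cor}

\begin{proof}
  Let $\cM,\cN\in D^{b}_{F,\coh}(\cD)$. By naturality
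  of~\eqref{eq:adjunction}, the composite
  \begin{equation*}
    \Hom_{D(\cR)}(\cN,\cM)
    \xrightarrow{\Sol}\Hom_{D(\bB)}(\Sol(\cM),\Sol(\cN))
    \cong\Hom_{D(\cR)}(\cN,\Phi(\cM))
  \end{equation*}
  sends $f$ to $\rho_{\cM}\circ f$. It is bijective by
  Theorem~\ref{thm:reconstruction}.
\end{proof}

\begin{remark}
  Since $\Sol(\cR)\cong\cP_0$, the case $\cM=\cR$ of
  Theorem~\ref{thm:reconstruction} says that
  \begin{equation*}
    \cD_{\leq n}\isomap
    R\nu_*R\shHom_{\bB_{\pdR}^{+}}
    \left(F_0\OB_{\pdR},F_n\OB_{\pdR}\right)
  \end{equation*}
  for every $n\in\bZ$. This is the endomorphism theorem
  \cite[Theorem~3.3]{Wie26}, written over $\bB_{\pdR}^{+}$.
\end{remark}

\end{document}
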